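\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Ucpt}{\mathscr{U}_{cpt}}

\title{Compact multi-monopole moduli spaces on arbitrary 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thakar showed that multi-spinor Seiberg-Witten moduli spaces are compact for an open set of parameters around a K\"ahler metric and an unobstructed instanton. We find such open sets around every metric on every closed oriented 4-manifold. Each $SU(N)$-bundle whose second Chern number exceeds a bound linear in the volume carries an unobstructed instanton near which the spinor obeys an a priori estimate, for all spin$^c$ structures and all perturbations at once. On K\"ahler surfaces we determine exactly which holomorphic bundles satisfy this estimate. As an application, in each rank $N\geq3$ the count of solutions depends on the chamber on every regular projective surface with $p_g>0$.
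\end{abstract}

\maketitle

\section{Introduction}

The classical Seiberg-Witten equations owe much of their usefulness to an a priori bound on the spinor. That bound is lost when the spinor takes values in an auxiliary bundle of rank $N\geq2$ \cite{BW}, and the resulting equations have become a testing ground for the analysis of non-compact moduli spaces and $\mathbb{Z}/2$-harmonic spinors \cite{HW,Taubes16,Doan}. To count their solutions one wants an open set of parameters with compact moduli spaces. Thakar \cite{Thakar} recently found such sets on K\"ahler surfaces, and singled out their existence in general as a subtle question.

In this paper we construct them on every closed oriented 4-manifold, for all auxiliary bundles of large enough second Chern number. The mechanism is the following. Whatever the $U(1)$-connection may be, a twisted spinor determines a self-dual 2-form with values in the adjoint bundle, of comparable size and with at most twice the Dirichlet energy. The spinor is therefore bounded once the connection Laplacian on such forms has a large first eigenvalue. We arrange this by filling the manifold with small instantons.

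\subsection{The multi-spinor Seiberg-Witten equations}
Let $X$ be a closed, connected, oriented smooth 4-manifold. The equations depend on:
\begin{itemize}
\item a Riemannian metric $g$, with scalar curvature $s$;
\item an $SU(N)$-bundle $E\to X$, where $N\geq2$, with $k=c_2(E)[X]$;
\item an $SU(N)$-connection $B$ on $E$;
\item a spin$^c$ structure $\mathfrak{s}$, with spinor bundles $W^\pm$ and Clifford multiplication $\rho$;
\item a real self-dual 2-form $\eta$.
\end{itemize}
The unknowns are a unitary connection $A$ on $\det W^+$ and a section $\Phi$ of $W^+\otimes E$. With $\mu(\Phi)$ the traceless part of $\tr_E(\Phi\Phi^*)\in\End W^+$, the equations are
\begin{equation}\label{msw}
\begin{cases}
D^+_{A\otimes B}\Phi=0,\\
\rho(F_A^++i\eta)=\mu(\Phi).
\end{cases}
\end{equation}
We write $\mathcal{M}(\mathfrak{s},g,B,\eta)$ for the space of solutions modulo $\mathrm{Map}(X,S^1)$. As in \cite{Thakar}, $\Ucpt(\mathfrak{s})$ is the interior of the set of $(g,B,\eta)$ for which this space is compact.

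\subsection{Outline and main theorems}
We will prove a quantitative form of compactness.

\begin{definition}\label{tame}
The pair $(g,B)$ is \emph{tame} if it has a $C^2\times C^1$ neighborhood $\mathcal{U}$, and there is a constant $C$, such that
$$\|\Phi\|_{L^2}^2\leq C\left(1+\|\eta\|_{L^2}^2\right)$$
for every solution of (\ref{msw}) with metric and auxiliary connection in $\mathcal{U}$, with any spin$^c$ structure $\mathfrak{s}$ and any $\eta$.
\end{definition}

In Section 2 we check that if $(g,B)$ is tame, then $(g,B,\eta)\in\Ucpt(\mathfrak{s})$ for all $\mathfrak{s}$ and $\eta$. Section 3 gives a linear criterion for tameness. Let $\lambda(g,B)$ be the lowest eigenvalue of
$$\nabla_B^*\nabla_B+V\quad\text{on }\Omega^+(\su E),\qquad\text{where }V=\tfrac23s-5|F_B^+|.$$

\begin{theorem}\label{criterion}
If $\lambda(g,B)>0$, then $(g,B)$ is tame.
\end{theorem}

For an anti-self-dual (ASD) connection this operator equals $2d_B^+(d_B^+)^*+2\mathcal{W}^++s/3$, where $\mathcal{W}^+$ is the self-dual Weyl curvature. So the hypothesis says that $B$ is unobstructed with a margin. Away from the K\"ahler case, unobstructedness alone is not enough (Remark \ref{margin}).

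In Section 4 we show that the criterion can always be met. Say that $g$ has \emph{bounded geometry at scale} $\ell$ if its injectivity radius is at least $\ell$ and $|\nabla^j\mathrm{Rm}|\leq\ell^{-2-j}$ for $j=0,1,2$. Every metric on $X$ has this property for some $\ell>0$. The following is our main theorem.

\begin{theorem}\label{main}
For each $N\geq2$ there is a constant $C_N$ with the following property. Let $(X,g)$ be any closed, connected, oriented Riemannian 4-manifold with bounded geometry at scale $\ell$, and let $E\to X$ be an $SU(N)$-bundle with
$$k\geq C_N\,\ell^{-4}\vol(X,g).$$
Then $E$ carries an irreducible, unobstructed ASD connection $B$ such that $(g,B)$ is tame. In particular, $\mathcal{M}(\mathfrak{s},g',B',\eta)$ is compact for all $(g',B')$ near $(g,B)$, all $\mathfrak{s}$ and all $\eta$.
\end{theorem}

A lower bound on $k$ is necessary in general, and for $N=2$ the linear dependence on the volume cannot be improved (Remark \ref{sharp}).

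Section 5 treats K\"ahler surfaces. Following \cite{NT}, call a holomorphic bundle $\mathscr{E}$ \emph{weakly good} if every non-zero element of $H^0(\End_0\mathscr{E}\otimes K_X)$ has rank at least two somewhere. By Serre duality this holds if $H^2(\End_0\mathscr{E})=0$.

\begin{theorem}\label{kahler}
Let $g$ be K\"ahler with K\"ahler form $\omega$. Suppose $F_B^{0,2}=0$, and let $\mathscr{E}$ be the holomorphic bundle defined by $B$. The following are equivalent:
\begin{enumerate}
\item $\mathscr{E}$ is weakly good;
\item $(g,B)$ is tame;
\item for each $\mathfrak{s}$, the space $\mathcal{M}(\mathfrak{s},g,B,2r\omega)$ is compact for all large $r$.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) contains the compactness theorem of \cite[Theorem 4.4]{Thakar}, and adds to it an estimate uniform in $\mathfrak{s}$ and $\eta$.

Finally, Section 6 concerns the count of solutions $SW_E$, a locally constant function on $\Ucpt(\mathfrak{s})$ when $b^+(X)\geq2$. It vanishes at the pairs we construct for Theorem \ref{main}, and it also vanishes in the explicit examples with $b^+\geq2$ worked out in \cite{Thakar}. Nevertheless:

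\begin{theorem}\label{jump}
Let $X$ be a smooth projective surface with $h^1(\mathscr{O}_X)=0$ and $p_g(X)>0$, let $g$ be a K\"ahler metric, and let $N\geq3$. There are $SU(N)$-bundles $E$ with $k$ arbitrarily large, each with a spin$^c$ structure $\mathfrak{s}$ and tame pairs $(g,B_0)$, $(g,B_1)$, such that for all $\eta$
$$SW_E(\mathfrak{s},g,B_0,\eta)=0,\qquad SW_E(\mathfrak{s},g,B_1,\eta)=\pm1.$$
\end{theorem}

We also sharpen the algebro-geometric corollary \cite[Theorem 6.10]{Thakar}: of the two alternatives in its conclusion, the first always holds (Theorem \ref{ag}).

We do not determine the least $k$ for which tame pairs exist. Nor do we decide whether compactness for a single spin$^c$ structure is an open condition on the parameters.

\subsection{Historical background}
Bryan and Wentworth \cite{BW} described the moduli spaces on K\"ahler surfaces for trivial $E$, and found that they can be non-compact. The limits of divergent sequences were analyzed by Haydys and Walpuski \cite{HW} in dimension three and by Taubes \cite{Taubes16} in dimension four. For counts of solutions and their chambers in dimension three, see \cite{Doan,Wilson}.

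The closest work to ours is \cite{Thakar}. Its proof excludes Taubes' limiting configurations by showing that they give holomorphic Higgs fields of rank one, and it needs a version of Taubes' theorem with varying parameters. We borrow the Higgs field in Section 5, but none of our proofs use Taubes' theorem. Nguyen and Thakar \cite{NT} work with holomorphic connections that need not be ASD, and turn compactness into lower bounds for $c_2$ on spin K\"ahler surfaces. They also prove that on certain spin 4-manifolds, with real auxiliary connection and small $k$, the moduli space is non-compact for every metric. Theorem \ref{main} is a counterpart for large $k$. The compactness results of both papers start from a K\"ahler metric.

The existence of ASD connections for large $k$ is due to Taubes \cite{Taubes84}; what is new in Section 4 is the spectral gap. Gluing in many small instantons is also the method of Donaldson \cite{Donaldson}. Matsuo and Tsukamoto \cite{MT} used it to make connections on $\mathbb{R}\times S^3$ uniformly irreducible, in a setting where positive curvature removes the obstruction to gluing. Here the gap itself removes the obstruction. The way many small obstacles create a gap is modeled on the ``crushed ice'' problem of Rauch and Taylor \cite{RT}.

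\subsection{Notation and conventions}
Endomorphisms carry the Hilbert-Schmidt norm, so $|\rho(\sigma)|=2|\sigma|$ for a self-dual form $\sigma$. The symbol $\|\cdot\|$ is the $L^2$ norm. We abbreviate $\nabla_{A\otimes B}$, $D^+_{A\otimes B}$ and $\mu(\Phi)$ to $\nabla$, $D$ and $\mu$. An ASD connection is \emph{unobstructed} if $d_B^+:\Omega^1(\su E)\to\Omega^+(\su E)$ is onto. Constants called $C$ or $c$ are positive and may change from line to line.

\subsection{AI use statement}
This paper was written by an AI system.

\section{A priori bounds and the Seiberg-Witten function}

This section records the basic energy inequality, and explains why tame pairs have compact moduli spaces.

\subsection{Algebraic preliminaries}
The Hermitian endomorphisms of $W^+\otimes E$ split orthogonally as
$$\mathbb{R}\ \oplus\ i\su W^+\ \oplus\ i\su E\ \oplus\ (i\su W^+\otimes i\su E).$$
Let $\tau(\Phi)$ be the component of $\Phi\Phi^*$ in the last summand. A constant multiple of $\rho$ identifies this summand isometrically with $\Lambda^+\otimes\su E$. The connection that $A\otimes B$ induces on it is the product of the Levi-Civita connection and $B$. In particular it does not depend on $A$.

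\begin{lemma}\label{algebra}
We have $|\mu|^2\leq\frac12|\Phi|^4$ and
$$|\tau(\Phi)|^2=\tfrac34|\Phi|^4-\left(\tfrac12+\tfrac1N\right)|\mu|^2.$$
Consequently $\frac14|\Phi|^4\leq|\tau(\Phi)|^2\leq\frac34|\Phi|^4$.
\end{lemma}

\begin{proof}
The two partial traces of $\Phi\Phi^*$ are non-negative, have trace $|\Phi|^2$, and have the same non-zero eigenvalues. So both have squared norm $p:=|\mu|^2+\frac12|\Phi|^4$, and $p\leq|\Phi|^4$. Removing the first three components from $\Phi\Phi^*$ leaves
$$|\tau(\Phi)|^2=|\Phi|^4-\tfrac1Np-\tfrac12p+\tfrac1{2N}|\Phi|^4,$$
which is the formula. The lower bound uses $N\geq2$.
\end{proof}

\subsection{The energy inequality}
The Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
D^*D=\nabla^*\nabla+\tfrac s4+\tfrac12\rho(F_A^+)+\rho(F_B^+).
\end{equation}
Put $Q(A,\Phi)=\int_X|\nabla\Phi|^2+\frac38V|\Phi|^2$.

\begin{lemma}\label{energy}
Every pair $(A,\Phi)$ satisfies $Q(A,\Phi)+\frac12\int_X\langle\rho(F_A^+),\mu\rangle\leq\|D\Phi\|^2$. Every solution of (\ref{msw}) satisfies
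\begin{equation}\label{E}
Q(A,\Phi)+\tfrac12\|\mu\|^2\leq\int_X|\eta||\mu|.
\end{equation}
\end{lemma}

\begin{proof}
The endomorphism $\rho(F_B^+)$ lies in the last summand above. By Lemma \ref{algebra},
$$|\langle\rho(F_B^+)\Phi,\Phi\rangle|\leq2|F_B^+||\tau(\Phi)|\leq\sqrt3\,|F_B^+||\Phi|^2\leq\tfrac{15}8|F_B^+||\Phi|^2.$$
Since $\frac38V=\frac s4-\frac{15}8|F_B^+|$, the first claim follows from (\ref{weitz}). For the second, substitute $\rho(F_A^+)=\mu-\rho(i\eta)$.
\end{proof}

\subsection{From bounds to compactness}
The next statement is standard; for fixed parameters it is \cite[Proposition 2.2]{Taubes16}.

\begin{proposition}\label{compact}
Fix $\mathfrak{s}$, and let $(A_j,\Phi_j)$ solve (\ref{msw}) for parameters converging in $C^\infty$. If $\|\Phi_j\|$ is bounded, then a subsequence converges in $C^\infty$ modulo gauge. In particular, if $(g,B)$ is tame then $(g,B,\eta)\in\Ucpt(\mathfrak{s})$ for all $\mathfrak{s}$ and $\eta$.
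\end{proposition}

\begin{proof}
Pair (\ref{weitz}) with $\Phi_j$ pointwise and drop the non-negative terms. This gives $d^*d|\Phi_j|^2\leq C|\Phi_j|^2$, so the mean value inequality bounds $\Phi_j$ in $C^0$. Then $F_{A_j}^+$ is bounded in $C^0$. In Coulomb gauge, with harmonic part in a fixed fundamental domain, $A_j$ is therefore bounded in $L^p_1$ for all $p<\infty$. Elliptic bootstrapping finishes the proof, as in \cite[Chapter 5]{Morgan}.
\end{proof}

Suppose $b^+(X)\geq2$. By \cite[Theorem 2.2]{Thakar} there is a locally constant function $SW_E:\Ucpt(\mathfrak{s})\to\mathbb{Z}$, given by the usual Seiberg-Witten count wherever the moduli space is irreducible and cut out transversely. We use it only at tame pairs. There Proposition \ref{compact} also makes the moduli spaces over paths of parameters compact, as the cobordism argument requires. At a tame pair $SW_E$ does not depend on $\eta$, because the space of perturbations is connected.

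\section{A spectral criterion for compactness}

In this section we prove Theorem \ref{criterion}, with explicit constants. Let $\lambda_0(g,B)$ be the lowest eigenvalue of $\nabla_B^*\nabla_B$ on $\Omega^+(\su E)$, and put
$$\kappa(g,B)=\lambda_0(g,B)+3\min_XV.$$
Since $\lambda\geq\lambda_0+\min V$ and $\lambda_0\geq0$, the inequality $\kappa>0$ implies $\lambda>0$. All three numbers are continuous in the $C^2\times C^1$ topology, by the Rayleigh characterization of the lowest eigenvalue.

\subsection{The adjoint part of a spinor}

\begin{lemma}\label{key}
For every $\mathfrak{s}$ and every pair $(A,\Phi)$,
$$Q(A,\Phi)\geq\tfrac38\lambda\|\Phi\|^2-\tfrac12\|(\lambda-V)_+\|\,\|\mu\|\qquad\text{and}\qquad Q(A,\Phi)\geq\tfrac18\kappa\|\Phi\|^2.$$
\end{lemma}

\begin{proof}
Set $\xi=\tau(\Phi)/|\Phi|$, extended by zero. This is a Lipschitz section of $\Lambda^+\otimes\su E$. Where $\Phi\neq0$, write $\Phi=fn$ with $f=|\Phi|$. For a tangent vector $v$, let $n'$ be the part of $\nabla_vn$ orthogonal to the complex line through $n$. Then
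$$\nabla_v(fnn^*)=(\partial_vf)\,nn^*+f(n'n^*+nn'^*),$$
which has squared norm $(\partial_vf)^2+2f^2|n'|^2\leq2|\nabla_v\Phi|^2$. The section $\xi$ is a parallel orthogonal projection of $fnn^*$, and $\nabla_B\xi=0$ almost everywhere on its zero set. Hence
\begin{equation}\label{kato}
|\nabla_B\xi|^2\leq2|\nabla\Phi|^2\quad\text{almost everywhere.}
\end{equation}
By Lemma \ref{algebra}, $\frac34|\Phi|^2=|\xi|^2+e$, where $e=(\frac12+\frac1N)|\mu|^2/|\Phi|^2$ satisfies $0\leq e\leq|\mu|$. Therefore
$$2Q\geq\int_X|\nabla_B\xi|^2+V|\xi|^2+Ve\ \geq\ \lambda\|\xi\|^2+\int_XVe=\tfrac34\lambda\|\Phi\|^2-\int_X(\lambda-V)e,$$
which gives the first inequality. For the second, (\ref{kato}) and $|\xi|^2\geq\frac14|\Phi|^2$ give $\|\nabla\Phi\|^2\geq\frac18\lambda_0\|\Phi\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For a solution, Lemma \ref{key} and (\ref{E}) give
$$\tfrac34\lambda\|\Phi\|^2+\|\mu\|^2\leq\big(2\|\eta\|+\|(\lambda-V)_+\|\big)\|\mu\|.$$
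Completing the square,
$$\|\Phi\|^2\leq\frac{\big(2\|\eta\|+\|(\lambda-V)_+\|\big)^2}{3\lambda}.$$
The right side does not involve $\mathfrak{s}$, and $\lambda$ and $V$ vary continuously with $(g,B)$.
\end{proof}

\subsection{Limiting configurations}
The limits in \cite[Theorem 1.1]{Taubes16} are smooth pairs $(A,\Phi)$ on the complement of a closed set $Z$. They satisfy $\Phi\not\equiv0$, $D\Phi=0$, $\mu(\Phi)=0$ and $\nabla\Phi\in L^2$, and $|\Phi|$ extends continuously by zero over $Z$.

\begin{corollary}
If $\lambda(g,B)>0$, there are no such pairs.
\end{corollary}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The spinor $\Phi_\epsilon=\chi(|\Phi|/\epsilon)\Phi$ has compact support in $X\setminus Z$ and $\mu(\Phi_\epsilon)=0$. So Lemmas \ref{energy} and \ref{key} apply to it, and with Kato's inequality they give
$$\tfrac38\lambda\|\Phi_\epsilon\|^2\leq\|D\Phi_\epsilon\|^2\leq C\int_{\epsilon\leq|\Phi|\leq2\epsilon}|\nabla\Phi|^2.$$
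The right side tends to zero with $\epsilon$, so $\Phi=0$.
\end{proof}

\begin{remark}\label{margin}
Let $\mathfrak{s}$ come from a spin structure and let $N=2$. The quaternionic structures of $W^+$ and $E$ combine to a real structure on $W^+\otimes E$. It preserves the kernel of the Dirac operator of the spin connection $A_0$ and reverses the sign of $\mu$. If this kernel is non-zero, it contains a real spinor $\Phi\neq0$, and $\mu(\Phi)=0$. Then $(A_0,t\Phi)$ solves (\ref{msw}) with $\eta=0$ for all $t$, so $(g,B)$ is not tame.

For example, some Berger metrics on $S^3$ carry harmonic spinors \cite{Hitchin}, and hence so do the corresponding product metrics on $S^1\times S^3$. Since $b^+=0$, the trivial connection there is an unobstructed ASD connection which is not tame.
\end{remark}

\section{Instantons with a large spectral gap}

This section proves Theorem \ref{main}. We graft one instanton onto each point of a fine net in $X$. An instanton of unit size in a ball of radius $T$ creates a gap of order $T^{-4}$. Cutting off a general instanton creates self-dual curvature of that same order, so we first need instantons which decay much faster.

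\subsection{Model instantons}
We use the solutions of Jackiw, Nohl and Rebbi \cite{JNR}. Given distinct points $y_0,\dots,y_n\in\mathbb{R}^4$ and weights $w_j>0$, let
$$\phi(x)=\sum_{j=0}^nw_j|x-y_j|^{-2}.$$
There are universal constants $\sigma_{ab}\in\su(2)$ such that the connection $\sum\sigma_{ab}\,\partial_b(\log\phi)\,dx^a$ on $\mathbb{R}^4\setminus\{y_j\}$ extends to a smooth ASD connection on the $SU(2)$-bundle over $S^4$ with $c_2=n$.

\begin{lemma}\label{model}
There is $n_0\geq1$ such that for each $n\geq n_0$ there is an ASD $SU(2)$-connection $I_n$ over $S^4=\mathbb{R}^4\cup\{\infty\}$ with $c_2=n$ and the following properties.
\begin{enumerate}
\item In some trivialization over $\{|x|\geq1\}\cup\{\infty\}$, its connection form $a$ satisfies $|a|+|x||\partial a|\leq C(n)|x|^{-16}$.
\item Its restriction to the open unit ball has holonomy group $SU(2)$.
\end{enumerate}
\end{lemma}

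\begin{proof}
Let $\mathcal{H}$ be the span of the real spherical harmonics on $S^3$ of degrees $1,\dots,14$, and let $\mathrm{ev}:S^3\to\mathcal{H}^*$ be evaluation. A non-zero element of $\mathcal{H}$ has mean zero, so it takes both signs. Hence $0$ is interior to the convex hull of $\mathrm{ev}(S^3)$. It is therefore interior to the convex hull of the images of finitely many distinct points $y_0,\dots,y_{n_0}$.

For $n\geq n_0$, add further distinct points of $S^3$ to obtain $y_0,\dots,y_n$. Since $0$ is still an interior point, there are strictly positive weights with $\sum w_j=1$ and $\sum w_jh(y_j)=0$ for all $h\in\mathcal{H}$. For $y\in S^3$, the degree $l$ term in the Taylor series of $|x-y|^{-2}$ at $x=0$ is a spherical harmonic of degree $l$ in $y$. Thus $\phi=1+O(|x|^{15})$, and the connection form above vanishes to order $14$ at the origin. Pull back by the orientation-preserving conformal map $x\mapsto x^{-1}$ of $\mathbb{H}\cup\{\infty\}$. This gives the decay in (1) on $\{|x|\geq2\}$.

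The holonomy group over $\mathbb{R}^4$ is connected. If it were not $SU(2)$, it would be abelian. The curvature would then be an $L^2$ harmonic form on $\mathbb{R}^4$, hence zero, which contradicts $n\geq1$. The holonomy groups of the balls of radius $R$ are connected and increase to the full group, so they equal $SU(2)$ for large $R$. A dilation now gives (1) and (2).
\end{proof}

The irreducible representation $SU(2)\to SU(N)$ multiplies $c_2$ by $q=N(N^2-1)/6$. Let $J$ be the $SU(N)$-connection which it induces from $I_{n_0}$. By Lemma \ref{model}(2) and Schur's lemma, the adjoint bundle of $J$ has no non-zero parallel section over the unit ball. Rellich's theorem then gives
\begin{equation}\label{neumann}
\int_{|x|<1}|\xi|^2\leq C\int_{|x|<1}|\nabla_J\xi|^2
\end{equation}
for all its sections $\xi$, with no boundary condition.

\subsection{Gluing along a net}

\begin{proposition}\label{glue}
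There are positive constants $T$, $\ell_0$ and $c$, depending only on $N$, with the following property. Let $(X,g)$ have bounded geometry at scale $\ell_0$. Let $x_1,\dots,x_m\in X$, with $m\geq2$, be at pairwise distance at least $10T$, and suppose every point of $X$ is within $10T$ of one of $x_1,\dots,x_{m-1}$. Let $n_0\leq n<n_0+qn_0$. Then the $SU(N)$-bundle $E$ with $k=(m-1)qn_0+n$ carries an ASD connection $B$ such that
$$\|\nabla_B\xi\|^2\geq c\|\xi\|^2\quad\text{for all }\xi\in\Omega^0(\su E)\oplus\Omega^+(\su E).$$
\end{proposition}

\begin{proof}
Only finitely many model instantons occur. In this proof $C$ depends on $N$ but not on $T$, $m$ or $X$, and $T$ will be taken large in terms of these constants. Given $T$, choose $\ell_0$ so large that $|\mathrm{Rm}|\leq T^{-17}$, and that $g$ is $T^{-17}$-close in $C^2$ to the Euclidean metric in normal coordinates on every ball of radius $20T$. This is possible by scaling, since bounds on $\mathrm{Rm}$ and its first two derivatives give $C^2$ bounds in normal coordinates \cite{Eichhorn}.

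\emph{Step 1: An approximate solution.} In oriented normal coordinates, place a copy of $J$ at each of $x_1,\dots,x_{m-1}$. At $x_m$ place a copy of $I_n$, using the standard inclusion $SU(2)\subset SU(N)$. In the trivialization of Lemma \ref{model}(1), multiply each connection form by a cutoff function equal to $1$ for $|x|\leq T$ and to $0$ for $|x|\geq2T$, with gradient at most $C/T$. Extend by the product connection. This defines a connection $B'$ on an $SU(N)$-bundle with second Chern number $k$. As $c_2$ classifies such bundles, this bundle is $E$.

The cutoff contributes at most $CT^{-17}$ to the self-dual curvature. So does the difference between $g$ and the Euclidean metric, since the models have bounded curvature. Thus
\begin{equation}\label{error}
\|F_{B'}^+\|_{C^0}\leq CT^{-17}.
\end{equation}
Also, every unit ball in $X$ has coordinates and a trivialization in which $g$ is close to Euclidean in $C^2$ and the connection form of $B'$ is bounded by $C$ in $C^1$.

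\emph{Step 2: The gap.} For a function $f$ on the Euclidean ball of radius $10T$, we claim that
\begin{equation}\label{poincare}
\int_{|x|<10T}f^2\leq CT^4\left(\int_{|x|<1}f^2+\int_{|x|<10T}|df|^2\right).
\end{equation}
Indeed, for $y\in S^3$ and $\frac12\leq t'\leq1\leq t\leq10T$, the Cauchy-Schwarz inequality and $\int_{1/2}^\infty u^{-3}du=2$ give
$$f(ty)^2\leq2f(t'y)^2+4\int_{1/2}^{10T}|df(uy)|^2u^3\,du.$$
Multiply by $t^3$ and integrate in $t$, $t'$ and $y$ to get (\ref{poincare}).

Let $\xi\in\Omega^0(\su E)\oplus\Omega^+(\su E)$ and $j<m$. On the unit ball about $x_j$, the bundle $\Lambda^+$ has an orthonormal frame with connection form $O(T^{-17})$. So (\ref{neumann}) holds there for $\xi$, with a larger constant. Apply (\ref{poincare}) to $f=|\xi|$ and use Kato's inequality to get
$$\int_{\dist(x_j,\cdot)\leq10T}|\xi|^2\leq CT^4\int_{\dist(x_j,\cdot)\leq10T}|\nabla_{B'}\xi|^2.$$
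These balls cover $X$. Their overlap is bounded by a universal constant, because the concentric open balls of radius $5T$ are disjoint. Summing over $j$,
\begin{equation}\label{gap}
\|\nabla_{B'}\xi\|^2\geq\theta\|\xi\|^2,\qquad\theta=C^{-1}T^{-4}\leq1.
\end{equation}

\emph{Step 3: A right inverse in $C^0$.} On $\Omega^+(\su E)$ we have the Weitzenb\"ock formula \cite[Chapter 6]{FU}
$$\Box:=2d_{B'}^+(d_{B'}^+)^*=\nabla_{B'}^*\nabla_{B'}+\mathcal{R},\qquad|\mathcal{R}|\leq C\big(|\mathrm{Rm}|+|F_{B'}^+|\big).$$
For large $T$ we have $|\mathcal{R}|\leq\theta/2$, so $\Box$ is invertible by (\ref{gap}).

Let $f$ be continuous and $u=\Box^{-1}f$. Fix $x\in X$ and put $w=\exp(-\frac12\sqrt\theta\,\dist(x,\cdot))$. Then
$$\int_X\langle f,w^2u\rangle=\int_X|\nabla_{B'}(wu)|^2+\langle\mathcal{R}wu,wu\rangle-|dw|^2|u|^2\geq\tfrac14\theta\|wu\|^2,$$
so $\|wu\|\leq4\theta^{-1}\|w\|\,\|f\|_{C^0}$. By Bishop's comparison theorem, the volume element in polar coordinates about $x$ is at most $t^3\exp(CT^{-17/2}t)\,dt\,dy$. For large $T$ we have $CT^{-17/2}\leq\frac12\sqrt\theta$, and therefore
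$$\|w\|^2\leq C\int_0^\infty t^3e^{-\sqrt\theta\,t/2}\,dt\leq C\theta^{-2}.$$
So the $L^2$ norm of $u$ on the unit ball about $x$ is at most $C\theta^{-2}\|f\|_{C^0}$. By the last sentence of Step 1, the interior $L^p_2$ estimates for $\Box$ on this ball hold with uniform constants. Taking $p>4$ gives $|\nabla_{B'}u|(x)\leq C\theta^{-2}\|f\|_{C^0}$. Hence $P=2(d_{B'}^+)^*\Box^{-1}$ is a right inverse of $d_{B'}^+$ with
$$\|Pf\|_{C^0}\leq CT^8\|f\|_{C^0}.$$

\emph{Step 4: The exact solution.} The connection $B=B'+Pf$ is ASD if
$$f=-F_{B'}^+-(Pf\wedge Pf)^+.$$
Consider the closed ball in $C^0$ whose radius is twice the right side of (\ref{error}). On it the quadratic term has norm at most $CT^{-18}$ and Lipschitz constant at most $CT^{-1}$. For large $T$ the contraction mapping theorem gives a solution $f$, which is smooth by elliptic regularity. It satisfies $\|Pf\|_{C^0}\leq CT^{-9}$, which is small compared with $\sqrt\theta$. So (\ref{gap}) gives $\|\nabla_B\xi\|\geq\frac12\sqrt\theta\,\|\xi\|$. Fix such a $T$ and put $c=\theta/4$.
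\end{proof}

\subsection{Proof of the main theorem}
We prove the following more precise statement. By Theorem \ref{criterion} it implies Theorem \ref{main}.

\begin{theorem}\label{precise}
Under the hypotheses of Theorem \ref{main}, $E$ carries an irreducible, unobstructed ASD connection $B$ with
$$\kappa(g,B)\geq c_N\big(k/\vol(X)\big)^{1/2},$$
where $c_N>0$ depends only on $N$.
\end{theorem}

\begin{proof}
Volume comparison shows that a ball of radius $t\leq\ell/2$ has volume at least $ct^4$. In particular $k\geq cC_N$. For large $C_N$ we may therefore write $k=(m-1)qn_0+n$ with $m\geq2$ and $n_0\leq n<n_0+qn_0$. Note that $k\leq2qn_0m$.

Choose $x_1$ arbitrarily, and inductively let $x_{j+1}$ be a point farthest from $\{x_1,\dots,x_j\}$. Let $\delta$ be the distance from $x_m$ to $\{x_1,\dots,x_{m-1}\}$. The successive distances do not increase, so the $m$ points are $\delta$-separated. By the choice of $x_m$, every point of $X$ is within $\delta$ of one of the first $m-1$. The open balls of radius $\frac12\min(\delta,\ell)$ about the $x_j$ are disjoint, so
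$$\min(\delta,\ell)^4\leq C\vol(X)/k\leq C\ell^4/C_N.$$
For large $C_N$ this forces $\delta<\ell$, and the same bounds then hold for $\delta^4$. Enlarging $C_N$, the metric $(10T/\delta)^2g$ has bounded geometry at scale $\ell_0$, and Proposition \ref{glue} applies to it.

Anti-self-duality is conformally invariant. Scaling back, we obtain a $g$-ASD connection $B$ for which the lowest eigenvalues of $\nabla_B^*\nabla_B$ on $\Omega^0(\su E)$ and $\Omega^+(\su E)$ are at least
$$c\,\delta^{-2}\geq c\big(k/\vol(X)\big)^{1/2}\geq c\,C_N^{1/2}\ell^{-2}.$$
The bound on $\Omega^0(\su E)$ shows that $B$ is irreducible. The curvature of $g$ is at most $\ell^{-2}$. So for large $C_N$, the operator $2d_B^+(d_B^+)^*=\nabla_B^*\nabla_B-2\mathcal{W}^++s/3$ is positive, and $\kappa=\lambda_0+2\min s\geq\frac12\lambda_0$.
\end{proof}

\begin{remark}\label{sharp}
Let $X$ be spin and $N=2$. The Dirac operator of Remark \ref{margin} has index $-\sigma(X)/4-k$, so there is no tame pair if $k<-\sigma(X)/4$. This is the threshold found for K\"ahler surfaces in \cite{NT}. The connected sum of $j$ copies of the $K3$ surface has metrics of volume $O(j)$ with bounded geometry at a scale independent of $j$, and it has no tame pair for $k<4j$. So for $N=2$ the bound in Theorem \ref{main} cannot be made sublinear in $\ell^{-4}\vol(X)$.
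\end{remark}

\begin{remark}
These moduli spaces are not all empty. If $b^+(X)>0$, the index $N(c_1(\mathfrak{s})^2-\sigma(X))/8-k$ of $D$ is positive for infinitely many $\mathfrak{s}$. For such $\mathfrak{s}$, any $A$ and any $\Phi\neq0$ in the kernel of $D$ solve (\ref{msw}) for exactly one $\eta$.
\end{remark}

\section{The equations near a K\"ahler metric}

In this section we prove Theorem \ref{kahler}. Throughout, $g$ is K\"ahler and $B$ defines a holomorphic bundle $\mathscr{E}$. The implication (2)$\Rightarrow$(3) is Proposition \ref{compact}.

\subsection{Holomorphic triples}
Let $\mathfrak{s}_L$ be the canonical spin$^c$ structure twisted by a line bundle $L$. A \emph{holomorphic triple} consists of a holomorphic structure $\mathscr{L}$ on $L$, a non-zero $\alpha\in H^0(\mathscr{E}\otimes\mathscr{L})$, and $\gamma\in H^0(\mathscr{E}^*\otimes\mathscr{L}^{-1}\otimes K_X)$, with $\tr(\alpha\otimes\gamma)=0$. A complex gauge transformation $u$ changes $(\alpha,\gamma)$ to $(u\alpha,u^{-1}\gamma)$.

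\begin{theorem}[{\cite{BW}, \cite[Theorem 3.4]{Thakar}}]\label{triples}
For $r$ large depending on $L$, every solution for $(\mathfrak{s}_L,g,B,2r\omega)$ has $\Phi=(\alpha,\gamma^*)$ for a holomorphic triple. This identifies $\mathcal{M}(\mathfrak{s}_L,g,B,2r\omega)$ with the set of holomorphic triples modulo complex gauge transformations.
\end{theorem}

\begin{proof}[Proof that (3) implies (1)]
Suppose $\varphi\in H^0(\End_0\mathscr{E}\otimes K_X)$ is non-zero and has rank at most one everywhere. Its image in $\mathscr{E}\otimes K_X$ is a torsion-free sheaf of rank one. The double dual of the image is a line bundle, which we write as $\mathscr{L}^{-1}\otimes K_X$. Since $\varphi$ factors through this line bundle, $\varphi=\alpha\otimes\gamma$ for a holomorphic triple $(\mathscr{L},\alpha,\gamma)$.

For each $t>0$, Theorem \ref{triples} gives a solution equivalent to $(\mathscr{L},\alpha,t\gamma)$. The product $t\varphi$ is invariant under complex gauge transformations, so this solution has $\|\Phi\|^2\geq ct\|\varphi\|_{L^1}$. Hence the moduli space for $\mathfrak{s}_L$ is non-compact for all large $r$.
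\end{proof}

\subsection{The a priori estimate}

\begin{proof}[Proof that (1) implies (2)]
Suppose $(g,B)$ is not tame. Then there are $(g_j,B_j)\to(g,B)$ in $C^2\times C^1$, spin$^c$ structures $\mathfrak{s}_j$, perturbations $\eta_j$, and solutions $(A_j,\Phi_j)$, such that $R_j=\|\Phi_j\|\to\infty$ and $\|\eta_j\|=o(R_j)$. By (\ref{E}),
\begin{equation}\label{basic}
\|\nabla\Phi_j\|+\|\mu(\Phi_j)\|\leq CR_j.
\end{equation}
Here and below, $C$ is independent of $j$. We will construct a non-zero traceless Higgs field of rank at most one.

\emph{Step 1: Splitting the spinor.} Let $\omega_j$ be the $g_j$-self-dual part of $\omega$, normalized to length $\sqrt2$. It defines an almost complex structure compatible with $g_j$, and we take types of forms with respect to this structure. Since $\omega_j\to\omega$ in $C^1$,
$$\delta_j:=\sup_X\big(|\nabla\omega_j|+|F_{B_j}^{0,2}|\big)\longrightarrow0.$$
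We drop the index $j$ until Step 3. Let $W_0$ and $W_2$ be the eigenbundles of $\rho(i\omega_j)$ on $W^+$, with eigenvalues $2$ and $-2$, and write $\Phi=\alpha+\beta$ accordingly. The two projections have covariant derivative $O(\delta)$. So, up to errors $O(\delta|\Phi|)$, the derivatives $\nabla\alpha$ and $\nabla\beta$ take values in $W_0\otimes E$ and $W_2\otimes E$ respectively.

Clifford multiplication vanishes on $\Lambda^{1,0}\otimes W_0$ and on $\Lambda^{0,1}\otimes W_2$. It is $\sqrt2$ times an isometry on each of $\Lambda^{0,1}\otimes W_0$ and $\Lambda^{1,0}\otimes W_2$. Since $D\beta=-D\alpha$, it follows that
\begin{equation}\label{dbar}
|\nabla^{0,1}\alpha|+|\nabla^{1,0}\beta|\leq C\big(|D\alpha|+\delta|\Phi|\big).
\end{equation}
Let $\nu=\tr_E(\beta\alpha^*)$ be the off-diagonal entry of $\mu$. Then
\begin{equation}\label{mu}
|\mu|^2=\tfrac12\big(|\alpha|^2-|\beta|^2\big)^2+2|\nu|^2.
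\end{equation}

\emph{Step 2: The Dirac equation nearly decouples.} By (\ref{weitz}) and $\langle\alpha,\beta\rangle=0$,
$$-\|D\alpha\|^2=\mathrm{Re}\int_X\langle\nabla\alpha,\nabla\beta\rangle+\langle\rho(F_B^+)\alpha,\beta\rangle+\tfrac12\langle\rho(F_A^+)\alpha,\beta\rangle.$$
The first term integrates to $O(\delta R^2)$, by Step 1 and (\ref{basic}). So does the second, because only $F_B^{0,2}$ maps $W_0$ to $W_2$. For the third, the curvature equation gives
$$\mathrm{Re}\langle\rho(F_A^+)\alpha,\beta\rangle=|\nu|^2-\mathrm{Re}\langle\rho(i\eta)\alpha,\beta\rangle\geq|\nu|^2-2|\eta||\nu|\geq-|\eta|^2.$$
Hence $\|D\alpha\|^2\leq C\delta R^2+\frac12\|\eta\|^2=o(R^2)$. By (\ref{dbar}),
\begin{equation}\label{small}
\|\nabla^{0,1}\alpha\|+\|\nabla^{1,0}\beta\|=o(R).
\end{equation}

\emph{Step 3: The limiting Higgs field.} The map $\rho$ identifies $\Lambda^{2,0}$ with $\Hom(W_2,W_0)$. Put
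$$\varphi_j=R_j^{-2}\rho^{-1}(\alpha_j\beta_j^*).$$
This is a section of the fixed bundle $\Lambda^2_{\mathbb{C}}\otimes\End E$, of type $(2,0)$ for the $j$th structure and of rank at most one. The connection induced on this bundle depends only on $(g_j,B_j)$, and converges uniformly. By the Leibniz rule, (\ref{basic}) and (\ref{small}), the $\varphi_j$ are bounded in $L^1_1$ and $\nabla^{0,1}\varphi_j\to0$ in $L^1$.

By Rellich's theorem, a subsequence converges in $L^1$ and almost everywhere. The limit $\varphi$ has type $(2,0)$ for the K\"ahler structure, and satisfies $\overline\partial_B\varphi=0$ as a distribution. So $\varphi\in H^0(\End\mathscr{E}\otimes K_X)$, and it has rank at most one everywhere.

By (\ref{basic}), $R_j^{-2}\mu(\Phi_j)\to0$ in $L^1$. By (\ref{mu}), this gives $\tr\varphi=0$. It also gives $\|\varphi\|_{L^1}=\frac14$, because $|\varphi_j|=\frac12R_j^{-2}|\alpha_j||\beta_j|$ and
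$$0\leq|\Phi_j|^2-2|\alpha_j||\beta_j|\leq\big||\alpha_j|^2-|\beta_j|^2\big|\leq\sqrt2\,|\mu(\Phi_j)|.$$
So $\mathscr{E}$ is not weakly good.
\end{proof}

\section{Computations}

In this section we compute $SW_E$ at two kinds of tame pair and prove Theorem \ref{jump}. We end with the algebro-geometric corollary.

\subsection{A vanishing theorem}

\begin{theorem}\label{vanish}
If $b^+(X)\geq2$ and $\kappa(g,B)>0$, then $SW_E(\mathfrak{s},g,B,\eta)=0$ for all $\mathfrak{s}$ and $\eta$.
\end{theorem}

\begin{proof}
By Lemma \ref{key} and (\ref{E}), a solution satisfies $\frac18\kappa\|\Phi\|^2\leq\|\eta\|_{C^0}\|\Phi\|^2$. So near $(g,B,0)$ all solutions are reducible. Reducible solutions are absent for generic $\eta$, since $b^+>0$. Hence the moduli space is empty for generic parameters near $(g,B,0)$, and the count is zero. It does not depend on $\eta$.
\end{proof}

\subsection{A chamber with non-zero count}
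Let $X$ be as in Theorem \ref{jump}, and write $K=K_X$. Fix an ample line bundle $H$ and put $n=N-1\geq2$.

\begin{lemma}\label{acyclic}
For all large $t$ there is a holomorphic bundle $\mathscr{G}$ of rank $n$ with $\det\mathscr{G}\cong H^{-Nnt}$ and
$$H^*(\mathscr{G})=0,\qquad H^0(\mathscr{G}\otimes K)=0,\qquad H^0(\End_0\mathscr{G}\otimes K)=0.$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{main} in rank $n$ to a K\"ahler metric in the class $c_1(H)$. By \cite[Chapter 6]{DK}, we obtain a slope-stable bundle $\mathscr{V}$ with trivial determinant and $H^2(\End_0\mathscr{V})=0$. Put $\mathscr{V}_t=\mathscr{V}\otimes K\otimes H^{Nt}$. For large $t$, neither $\mathscr{V}_t$ nor $\mathscr{V}_t\otimes K^{-1}$ has higher cohomology.

Let $h=h^0(\mathscr{V}_t)$. Choose inductively $h$ distinct points $p_i$, and a linear functional on the fiber at each, so that evaluation $H^0(\mathscr{V}_t)\to\mathbb{C}^h$ is an isomorphism. The kernel $\mathscr{G}_0$ of $\mathscr{V}_t\to\bigoplus\mathbb{C}_{p_i}$ is a slope-stable torsion-free sheaf with
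\begin{equation}\label{open}
H^*(\mathscr{G}_0)=0,\qquad H^2(\mathscr{G}_0\otimes K^{-1})=0,\qquad\Ext^2(\mathscr{G}_0,\mathscr{G}_0)_0=0.
\end{equation}
The last group vanishes because its Serre dual embeds in $H^0(\End_0\mathscr{V}\otimes K)$.

We deform $\mathscr{G}_0$ to a vector bundle by the method of Artamkin \cite{Artamkin}. By (\ref{open}), the moduli space of stable sheaves is smooth at $\mathscr{G}_0$ \cite[Section 4.5]{HL}. So every class in $\Ext^1(\mathscr{G}_0,\mathscr{G}_0)$ is tangent to a deformation over a disk. Consider the exact sequence
$$\Ext^1(\mathscr{G}_0,\mathscr{G}_0)\to H^0(\mathcal{E}xt^1(\mathscr{G}_0,\mathscr{G}_0))\to H^2(\mathcal{E}nd\,\mathscr{G}_0)\to\Ext^2(\mathscr{G}_0,\mathscr{G}_0).$$
Its third term is $H^2(\End\mathscr{V})=H^2(\mathscr{O}_X)$, and the trace shows that the last map is injective. So the first map is onto.

Near $p_i$, in local coordinates $x,y$, the sheaf $\mathscr{G}_0$ is the cokernel of $(x,y,0,\dots,0):\mathscr{O}\to\mathscr{O}^{n+1}$. A deformation with parameter $z$ replaces this vector by
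$$(x,y,0,\dots,0)+z\,v(x,y)+O(z^2),$$
and its local class in $\mathcal{E}xt^1(\mathscr{G}_0,\mathscr{G}_0)_{p_i}\cong\mathbb{C}^{n+1}$ is $v(0,0)$. Choose the deformation so that the third entry of $v(0,0)$ is non-zero at every $p_i$. For small $z\neq0$ the deformed vectors have no zeros, so the deformed sheaf $\mathscr{G}_z$ is locally free. It satisfies (\ref{open}) by semicontinuity, and its determinant is unchanged since $h^1(\mathscr{O}_X)=0$. By Serre duality, $\mathscr{G}=\mathscr{G}_z^*\otimes K$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
Let $\mathscr{L}=H^{-nt}$ and $\mathscr{E}=(\mathscr{O}\oplus\mathscr{G})\otimes\mathscr{L}^{-1}$, which has trivial determinant. Let $B_1$ be the Chern connection of a direct sum metric inducing a flat metric on $\det\mathscr{E}$. Take $\mathfrak{s}=\mathfrak{s}_L$.

By Lemma \ref{acyclic}, $H^0(\mathscr{G}\otimes K)$ and $H^0(\mathscr{G}^*\otimes K)=H^2(\mathscr{G})^*$ vanish. Every element of $H^0(\End_0\mathscr{E}\otimes K)$ is therefore a holomorphic 2-form times $\mathrm{diag}(-n,1,\dots,1)$. So $\mathscr{E}$ is weakly good, and $(g,B_1)$ is tame by Theorem \ref{kahler}.

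Weak goodness forces $\gamma=0$ in every holomorphic triple. Also, $L$ has only one holomorphic structure. By Theorem \ref{triples}, the moduli space for $\eta=2r\omega$ with $r$ large is $\mathbb{P}H^0(\mathscr{O}\oplus\mathscr{G})$, a single point. Its spinor lies in the summand $\mathscr{O}$. The linearized equations with gauge fixing thus split into two parts:
\begin{itemize}
\item the linearized one-spinor equations at the solution corresponding to the empty divisor, which are invertible \cite[Section 2]{FM};
\item the operator $\sqrt2(\overline\partial+\overline\partial^*)$ of $\mathscr{G}$, which is invertible since $H^*(\mathscr{G})=0$.
\end{itemize}
So the point is cut out transversely, and $SW_E(\mathfrak{s},g,B_1,\eta)=\pm1$.

Finally, Riemann-Roch gives $\chi(\mathscr{O}_X)=\chi(\mathscr{E}\otimes\mathscr{L})=N\chi(\mathscr{L})-k$, so $k\to\infty$ with $t$. For large $t$, Theorem \ref{precise} provides a connection $B_0$ on the same smooth bundle with $\kappa(g,B_0)>0$. Since $b^+=2p_g+1\geq3$, Theorem \ref{vanish} applies to it.
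\end{proof}

\subsection{An algebro-geometric corollary}
The following strengthens \cite[Theorem 6.10]{Thakar}, where $h^0$ is shown to take at most two values. Its proof needs no gauge theory.

\begin{theorem}\label{ag}
Let $X$ be a compact K\"ahler surface and $\mathscr{L}$ a holomorphic line bundle. Let $\mathcal{N}$ be an irreducible component of a moduli space of stable bundles on $X$. Suppose some weakly good $\mathscr{F}_0\in\mathcal{N}$ satisfies
$$\chi(\mathscr{F}_0\otimes\mathscr{L})>h^0(\mathscr{F}_0\otimes\mathscr{L})>0,\qquad\chi(\mathscr{F}_0\otimes\mathscr{L})>p_g.$$
Then $\chi(\mathscr{F}_0\otimes\mathscr{L})=p_g+1$, and every weakly good $\mathscr{F}\in\mathcal{N}$ has
$$h^0(\mathscr{F}\otimes\mathscr{L})=h^0(\mathscr{F}_0\otimes\mathscr{L}),\qquad h^1(\mathscr{F}\otimes\mathscr{L})=0.$$
\end{theorem}

\begin{proof}
Write $h^i(\mathscr{F})$ for $h^i(\mathscr{F}\otimes\mathscr{L})$, and $\chi$ for the common Euler characteristic. If $\mathscr{F}$ is weakly good, the pairing
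$$H^0(\mathscr{F}\otimes\mathscr{L})\times H^0(\mathscr{F}^*\otimes\mathscr{L}^{-1}\otimes K_X)\to H^0(K_X)$$
has no zero divisors. Hopf's lemma says that a complex bilinear map $U_1\times U_2\to U_3$ without zero divisors, with $U_1,U_2\neq0$, has $\dim U_3\geq\dim U_1+\dim U_2-1$ \cite[p.~108]{ACGH}. Hence
\begin{equation}\label{hopf}
h^0(\mathscr{F})+h^2(\mathscr{F})\leq p_g+1\quad\text{whenever both terms are positive.}
\end{equation}
The hypotheses make both terms positive for $\mathscr{F}_0$, and give $\chi\geq p_g+1$. So $h^1(\mathscr{F}_0)=0$ and $\chi=p_g+1$.

By semicontinuity, the generic values of $h^0$ and $h^2$ on $\mathcal{N}$ are their minima. These values sum to at least $\chi$, so they equal $h^0(\mathscr{F}_0)$ and $h^2(\mathscr{F}_0)$. Thus every $\mathscr{F}\in\mathcal{N}$ has $h^i(\mathscr{F})\geq h^i(\mathscr{F}_0)>0$ for $i=0,2$. If $\mathscr{F}$ is weakly good, (\ref{hopf}) forces equality in both, and then $h^1(\mathscr{F})=0$.
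\end{proof}

\end{document}
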